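\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Density of periodic orbits for an ill-posed PDE: \\ Poincar\'e's conjecture for the Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

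\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth solution of the ill-posed Boussinesq equation on the circle whose spatial mean is constant in time is a limit of time-periodic solutions, in $C^\infty$ on compact time intervals. We also prove that periodic orbits are dense in every Sobolev phase space. No smallness is assumed. Every sufficiently large $T$ is the minimal period of an approximating orbit, and the number of such orbits grows faster than any power of $T$. The main step is to show that the frequency map of finite-gap solutions is nondegenerate at a dense set of points, at arbitrary amplitude and with the spatial period fixed.
\end{abstract}

\begin{center}
{\bf \small Keywords} \\
{\small Ill-posed PDE $\cdot$ Boussinesq equation $\cdot$ density of periodic orbits \\ spectral curve $\cdot$ frequency map}
\end{center}

\begin{center}
{\bf \small Mathematics Subject Classification (2020)} \\
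{\small 35R25 $\cdot$ 35B10 $\cdot$ 37K10 $\cdot$ 37K20}
\end{center}

\section{Introduction}

Periodic orbits are studied in the hope that the rest of the dynamics can be understood through them. Poincar\'e gave this hope a precise form for the Hamiltonian systems of celestial mechanics \cite[\S 36]{Poincare}. He conjectured that any given solution is followed, as closely and for as long as one likes, by a periodic solution of possibly very long period. The question is especially pointed for an ill-posed partial differential equation. Such an equation has no flow, but its periodic orbits still make sense, and Castelli, Gameiro and Lessard \cite{CGL} proposed them as a way into its dynamics. One would like to know how much of the dynamics they capture.

In this paper we answer that question for the equation considered in \cite{CGL}, the ``bad'' Boussinesq equation of shallow water theory,
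\begin{equation}\label{eq:B}
u_{tt}=u_{yy}+\lambda u_{yyyy}+(u^2)_{yy},\qquad y\in\T=\R/\Z,\quad \lambda>0 .
\end{equation}
The mean $\int u\,dy$ of a solution is an affine function of time, so a limit of periodic solutions must satisfy $\int u_t\,dy=0$. We show that there is no other obstruction. \emph{Every smooth solution with $\int u_t\,dy=0$ is a $C^\infty$ limit of real analytic time-periodic solutions on each compact subinterval of its interval of existence} (Theorem~\ref{thm:poincare}). Moreover, \emph{the Cauchy data of periodic orbits are dense among all Sobolev data with $\int u_t\,dy=0$}, including the data for which no solution exists (Theorem~\ref{thm:dense}).

Earlier constructions for \eqref{eq:B} are local in phase space. Twelve periodic orbits are validated by computer in \cite{CGL}, and a small periodic solution of a forced equation in \cite{CZ}. De la Llave \cite{dlL} constructed a local center manifold, and de la Llave and Sire \cite{dlLS} obtained quasi-periodic solutions of small amplitude. The equation is integrable \cite{Za,McK}, and it has many theta-function solutions \cite{Kr,DGU,BS}, but these are in general only quasi-periodic. The spectrum of its periodic Lax operator is analyzed in \cite{BK}. The closest results to ours concern other equations. For KdV the frequency map of finite-gap solutions is nondegenerate, by a theorem of Krichever; see \cite{BiK}. For the sinh-Gordon equation, Carberry and Schmidt \cite{CS} proved that the spectral curves of doubly periodic solutions are dense among those of finite type. Our problem differs in three respects. First, the curves are not hyperelliptic and most of their branch points are not real, so the interlacing arguments used for KdV are not available. Second, the spatial period is prescribed, which uses up half of the moduli. Third, solutions do not depend continuously on their data, so approximation on a time interval needs a separate argument.

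The strategy is as follows. We replace the high Fourier coefficients by coordinates which measure the opening of the nodes of the spectral curve. This is P\"oschel's method of adapted Fourier coefficients \cite{Po}, based on the reduction of Kappeler and Mityagin \cite{KM}. Truncating these coordinates gives manifolds $\cM_N$ of finite-gap data. A point of $\cM_N$ with a smooth curve generates a global solution, by Krichever's construction \cite{Kr} and a positivity argument from \cite{DKMM,DN}. This solution has period $T$ exactly when its frequency vector lies in $2\pi T^{-1}\Z^{2N}$. The task is then to prove that the frequencies can be moved in every direction. We check this near the zero solution of the normalized equation, where all nodes are of focus-focus type. Testing nondegeneracy near a singular fibre is an idea of Kn\"orrer \cite{Kn} and Zung \cite{Zu}. We then carry the conclusion to arbitrary amplitude by analytic continuation. This is possible because the Lax operator is self-adjoint, so that a generic \emph{real} path of data meets no singular curve; compare \cite{KLT} for the Zakharov--Shabat operator. Finally, an approximate evolution law for the new coordinates takes the place of continuous dependence.

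Section~\ref{sec:setup} introduces the spectral curve and the coordinates. Section~\ref{sec:method} constructs the periodic orbits, proves the nondegeneracy, and establishes the stability estimate. The theorems are stated and proved in Section~\ref{sec:results}.

\section{Set-up using the Lax operator}\label{sec:setup}

Put $x=2\pi y$ and $u=-\frac12-16\pi^2\lambda\,p$, and multiply time by $4\pi^2\sqrt{3\lambda}$. Until Section~\ref{sec:results}, $t$ denotes the new time. Solutions of \eqref{eq:B} with $\int u_t\,dy=0$ correspond to real solutions $w=(p,q)$, $2\pi$-periodic in $x$, of
\begin{equation}\label{eq:sys}
p_t=q_x,\qquad q_t=\tfrac13p_{xxx}-\tfrac43(p^2)_x .
\end{equation}
The mean of $q$ is an arbitrary constant. With $D=-i\partial_x$, a direct computation shows that \eqref{eq:sys} is equivalent to
\[
L_t=i[A,L],\qquad L=D^3+pD+Dp+q,\qquad A=D^2+\tfrac43p .
\]
Fix an integer $s\ge4$. Let $p_j,q_j$ be the Fourier coefficients of $w$, and set
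\[
m_j=|p_j|+\frac{|q_j|}{1+|j|},\qquad \|w\|=\sum_{j\in\Z}(1+|j|)^s m_j .
\]
Let $X$ be the Banach space of real pairs with finite norm, $X_\C$ its complexification, and $B(R)$ the open ball of radius $R$ about $0$ in $X$. The projection onto the modes $|j|\le N$ is $\pi_N$. Potentials $w$ are real unless stated otherwise.

\subsection{The spectral curve}

In terms of $Y=(\psi,D\psi,D^2\psi+p\psi)^T$, the equation $L\psi=z\psi$ reads $DY=\mathcal AY$, where
\[
\mathcal A=\begin{pmatrix}0&1&0\\-p&0&1\\z-q&-p&0\end{pmatrix}.
\qquad\text{Set}\qquad J=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
If $Y$ and $\tilde Y$ are solutions for $z$ and $\tilde z$, then
\begin{equation}\label{eq:lagr}
D(\tilde Y^*JY)=(z-\overline{\tilde z})\,\overline{\tilde\psi}\,\psi .
\end{equation}
Let $\mathcal Y(x)$ be the fundamental matrix with $\mathcal Y(0)=I$, and let $M(z,w)=\mathcal Y(2\pi)\in SL_3(\C)$. The \emph{spectral curve} is the zero set of
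\[
F_w(z,\tau)=\det(\tau-M(z,w)).
\]
A point of it is \emph{singular} if $F_z=F_\tau=0$ there. By \eqref{eq:lagr}, $M(\bar z)^*JM(z)=J$. Hence the curve is invariant under $\sigma(z,\tau)=(\bar z,1/\bar\tau)$, and $M(z)$ lies in the real form $SU(J)$ when $z$ is real. Integrating \eqref{eq:lagr} over a period also shows that $|\tau|=1$ forces $z\in\R$.

For $w=0$ the curve is parametrized by $k\mapsto(k^3,e^{2\pi ik})$. Put
\[
\omega=e^{2\pi i/3},\qquad k_n=\frac{n}{\sqrt3}e^{i\pi/6},\qquad \mu_n=\frac{n^2}{\sqrt3}\qquad(n\ge1),
\]
so that $k_n-n=\omega k_n$ and $k_n^2-(k_n-n)^2=i\mu_n$. The only singular points for $w=0$ are the nodes where $k_n$ meets $k_n-n$, and their images under $\sigma$. The point $k=0$ is not singular, because $F_0(z,1)$ has a simple zero at $z=0$.

\begin{lemma}\label{lem:subm}
Suppose that $p'$ and $q'$ are linearly independent. Then $M(z,\cdot)$ is a submersion at $w$ from $X$ to $SL_3(\C)$ if $z\notin\R$, and from $X$ to $SU(J)$ if $z\in\R$.
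\end{lemma}

\begin{proof}
For $G_0\in\mathfrak{sl}_3(\C)$ put $G=\mathcal YG_0\mathcal Y^{-1}$, $f=G_{13}$, $h=G_{12}+G_{23}$ and $G_\pm=G_{32}\pm G_{21}$. Variation of constants gives
\[
\tr(G_0M^{-1}\delta M)=-i\int_0^{2\pi}(h\,\delta p+f\,\delta q)\,dx .
\]
The equation $DG=[\mathcal A,G]$ yields
\begin{align*}
Df&=G_{23}-G_{12}, & Dh&=G_{33}-G_{11},\\
D^2f&=-3G_{22}-2pf, & D^2h&=2(z-q)f-ph-G_+,\\
DG_{22}&=G_-+pDf, & DG_+&=pDh-(z-q)Df,\\
DG_-&=(z-q)h-3pG_{22}-2G_{31}, & DG_{31}&=pG_--(z-q)Dh .
\end{align*}
Thus $f=h=0$ implies $G=0$. So the variations $M^{-1}\delta M$ span $\mathfrak{sl}_3(\C)$ over $\C$, which settles the case $z\in\R$.

If $z\notin\R$ and the differential is not onto, then some $G_0\ne0$ has $f$ and $h$ real. Elimination gives
\begin{align*}
3zf'&=-h'''+2ph'+p'h+3qf'+2q'f,\\
3zDh&=D^2G_-+2pG_-+3D(pG_{22})+3qDh+(Dq)h .
\end{align*}
The imaginary part of the first identity gives $f'=0$. Since $G_{22}$ is real and $G_-$ is imaginary, the real part of the second gives $h'=0$. The first identity now reads $hp'+2fq'=0$. Hence $f=h=0$, a contradiction.
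\end{proof}

\begin{lemma}\label{lem:path}
Every continuous path $[0,1]\to X$ is a uniform limit of continuous paths along which the spectral curve has no singular point.
\end{lemma}

\begin{proof}
We may assume that the path $w(\theta)$ is smooth and consists of trigonometric polynomials of bounded degree. Adding two small distinct higher harmonics, one to $p$ and one to $q$, makes $p'$ and $q'$ independent along it. Consider the paths $w(\theta)+v$ with $v\in X$ small. We use the parametric transversality theorem, a consequence of \cite{Sm}: if a smooth map of $v$ and finitely many further variables is transverse to a submanifold, then it remains so after fixing $v$, for $v$ in a residual set.

Let $\mathcal E\subset SL_3(\C)$ consist of the matrices with an eigenspace of dimension at least two. This variety has complex dimension $5$. It is therefore a finite union of manifolds of real codimension at least $6$, and $\mathcal E\cap SU(J)$ is a finite union of manifolds of codimension at least $3$ in $SU(J)$. The pair $(\theta,z)$ has three real dimensions, or two if $z$ is real. By Lemma~\ref{lem:subm}, for generic $v$ the matrix $M(z,w(\theta)+v)$ never lies in $\mathcal E$. Outside $\mathcal E$, the adjugate $\adj(\tau-M)$ has rank one at each zero of $F$.

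Let $z\notin\R$. We have $\delta F=-\tau\tr(\adj(\tau-M)M^{-1}\delta M)$, and a rank one matrix is not scalar. So $F$ is a submersion in $v$ at its zeros with $M\notin\mathcal E$. For generic $v$, zero is then a regular value of $(\theta,z,\tau)\mapsto F\in\C$. Since $\theta$ is a single real variable, this forces $(F_z,F_\tau)\neq0$.

Let $z\in\R$, and let $\tau$ be a multiple root. The three roots are permuted by $\tau\mapsto1/\bar\tau$, so $|\tau|=1$. Hence $\adj(\tau-M)=c\,Y(0)Y(0)^*J$, where $c\ne0$ and $Y$ is the Floquet solution. Variation of constants gives $F_z=-ic\tau\int_0^{2\pi}|\psi|^2dx\neq0$.
\end{proof}

\subsection{Gap coordinates}

In this subsection $w$ may be complex. A solution $\psi=e^{i\kappa x}\varphi$ of $L\psi=k^3\psi$, with $\varphi=\sum\varphi_je^{ijx}$, is a kernel vector of $H=d+V$. Here $d$ is diagonal and
\[
d_j=(\kappa+j)^3-k^3=\prod_{\nu=0}^2(\kappa+j-\omega^\nu k),\qquad V_{jl}=(2\kappa+j+l)p_{j-l}+q_{j-l}.
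\]
Fix a small absolute constant $r>0$, and then a much smaller $\delta>0$. Constants $C,c$ may depend on $r$ but not on $\delta$. Assume $|k|\ge\frac12$ and $\|w\|\le\delta|k|$, and consider two regimes.
\begin{itemize}
\item[(N)] $k$ has distance at least $r/4$ from all $\pm k_n,\pm\bar k_n$, and $|\kappa-k|\le r/8$. Put $S=\{0\}$.
\item[(R)] $k=k_n+\zeta$ and $\kappa=k_n+\xi$ with $|\zeta|,|\xi|<2r$. Put $S=\{0,-n\}$.
\end{itemize}
Let $\rho_j=|k|+|j|$. Two of the three factors of $d_j$ have modulus at least $c\rho_j$, and for $j\notin S$ all three are bounded below. Therefore
\[
|d_j|\ge c\rho_j^2\quad(j\notin S),\qquad |V_{jl}|\le C\rho_j\rho_l\,m_{j-l}/|k| .
\]
Let $\Pi$ be the projection onto the indices in $S$, let $Q=1-\Pi$, and define
\[
\cV=\sum_{\nu\ge0}(-d^{-1}QV)^\nu\Pi,\qquad \cW=\Pi\sum_{\nu\ge0}(-VQd^{-1})^\nu,\qquad Z=\Pi d\Pi+\Pi V\cV .
\]
The weights $\rho_j$ cancel in each product. Hence the series converge, the columns of $\cV-\Pi$ and the rows of $\cW-\Pi$ are $O(\|w\|/|k|)$ in $\ell^1$, and
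\begin{equation}\label{eq:Z}
|Z_{jl}-H_{jl}|\le\sum_{\nu\ge2}C^\nu|k|^{2-\nu}\,m^{*\nu}_{j-l}\qquad(j,l\in S),
\end{equation}
where $m^{*\nu}$ is the convolution power. Moreover $H\cV=\Pi Z$ and $\cW H=Z\Pi$, and $\cV$ maps $\ker Z$ isomorphically onto $\ker H$.

In regime (N), $Z=\kappa^3-k^3+O(|k|\,\|w\|)$. By Rouch\'e's theorem there is a unique root $\kappa(k)$, with a kernel vector $\varphi(x,k)$ normalized by $\varphi_0=1$. Both are holomorphic in $(k,w)$, and
\begin{equation}\label{eq:asym}
|\kappa(k)-k|+\sup_{x\in\R}|\varphi(x,k)-1|\le C\|w\|/|k| .
\end{equation}
Let $U_n=\{k^3:|k-k_n|<r/2\}$. If $z=k^3$ lies outside all $U_n$ and their complex conjugates, the three cube roots of $z$ give three distinct multipliers $e^{2\pi i\kappa}$. So the curve is not singular over $z$.

\begin{lemma}\label{lem:gap}
For each $n\ge1$ there are holomorphic functions $\gamma_n^\pm$ on the ball $\|w\|<\delta n/2$ of $X_\C$ with the following properties, where $\eps=\|w\|/n$.
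\begin{itemize}
\item[(i)] The difference $\gamma_n^\pm-\big(\frac{i}{\sqrt3}p_{\pm n}+\frac1nq_{\pm n}\big)$ is bounded by
\[
C\eps(m_n+m_{-n})+\sum_{\nu\ge2}C^\nu n^{1-\nu}(m_n^{*\nu}+m_{-n}^{*\nu}).
\]
\item[(ii)] Over $U_n$ the curve consists of one separate smooth sheet and the zero set of a function $\Delta(\xi,\zeta)$. This function has a single critical point $o$, which is nondegenerate, and $\Delta(o)=-\gamma_n^+\gamma_n^-/(\omega n^2)$. The curve is singular over $U_n$ if and only if $\gamma_n^+\gamma_n^-=0$.
\item[(iii)] If $\gamma_n^+=\gamma_n^-=0$, then $\kappa(k)$ and $\varphi(x,k)$ extend holomorphically across the excluded discs about $k_n$ and $\omega k_n$, and \eqref{eq:asym} persists.
\end{itemize}
For real $w$ the corresponding statements hold over the conjugate disc, with the same conditions on $\gamma_n^\pm$.
\end{lemma}

\begin{proof}
In regime (R), with the indices ordered as $0,-n$, write
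\[
\frac{Z}{3k_n^2}=\begin{pmatrix}a&b^+\\b^-&a'\end{pmatrix},\qquad \Delta=aa'-b^+b^- .
\]
The part of this matrix that depends on $w$ is $O(\eps)$. Hence $b^\pm=O(\eps)$, while $a$ and $a'$ differ from $\xi-\zeta$ and $\omega^2\xi-\zeta$ by at most an absolute multiple of $r^2$. We apply Cauchy's estimates on $|\xi|,|\zeta|<r$. There $(a,a')$ are coordinates, they vanish together at a single point $o'$, and $\Delta$ has a single critical point $o$, which is nondegenerate. Both points are holomorphic in $w$ and are $O(\eps)$. At $o$ we have
\begin{equation}\label{eq:crit}
a'=\partial_a(b^+b^-),\qquad a=\partial_{a'}(b^+b^-),
\end{equation}
and the derivatives of $b^\pm$ are $O(\eps)$. Thus, with all terms evaluated at $o$,
\[
-\Delta=(1+e_0)b^+b^-+e_1(b^+)^2+e_2(b^-)^2=(e_3b^++e_2b^-)(b^-+e_1e_3^{-1}b^+).
\]
Here $e_0,e_1,e_2=O(\eps^2)$ are holomorphic in $w$, and $e_3=1+O(\eps^2)$ solves $e_3+e_1e_2/e_3=1+e_0$. Define $\gamma_n^+$ and $\gamma_n^-$ to be the first and second factors multiplied by $3k_n^2/n$. This gives the formula for $\Delta(o)$. Since $2k_n-n=in/\sqrt3$, (i) follows from \eqref{eq:Z}.

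For $|\zeta|<r/2$, the function $\Delta$ has two roots $\xi$ in $|\xi|<r$. When $|\zeta|\ge r/4$, they correspond to $\kappa(k)$ and $\kappa(\omega k)+n$. The third cube root $\omega^2k$ is in regime (N) and gives a separate sheet, with $|\tau|>1$. By analytic continuation in $\zeta$, $F$ is a unit times $\Delta$ near the first two sheets. This proves (ii).

If $\gamma_n^\pm=0$, then $b^\pm(o)=0$. By \eqref{eq:crit} we get $o=o'$, and so $|b^\pm|\le C\eps(|a|+|a'|)$. The discriminant of the two roots has two zeros in $|\zeta|<r/2$, as it does for $w=0$, and the node $o$ accounts for both. Hence the roots are holomorphic in $\zeta$. On $\Delta=0$ we have either $|a|\le C\eps^2|a'|$ or $|a'|\le C\eps^2|a|$. By connectedness of the punctured disc, the first alternative holds on the branch continuing $\kappa(k)$, and the second on the other branch. The kernel of $Z$ contains $(1,-b^-/a')$ and $(-b^+/a,1)$ respectively. These quotients are $O(\eps)$, hence holomorphic. Applying $\cV$, and using the maximum principle for $\kappa(k)-k$, we obtain (iii).

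The last assertion follows from $Z(\bar k,\bar\kappa)=Z(k,\kappa)^*$.
\end{proof}

Given an integer $N_0\ge0$, let $\Phi(w)$ be the real pair $(\hat p,\hat q)$ with the same Fourier coefficients as $w$ for $|j|\le N_0$, and with
\[
\tfrac{i}{\sqrt3}\hat p_{\pm n}+\tfrac1n\hat q_{\pm n}=\gamma_n^\pm(w)\qquad(n>N_0).
\]
Thus $(\gamma_n^+,\gamma_n^-)\in\C^2$ are real linear coordinates for the $n$-th modes of $\Phi(w)$.

\begin{lemma}\label{lem:chart}
There is a constant $C_1$ such that, if $N_0+1\ge C_1R$, then $\Phi$ is real analytic on $B(4R)$ and $\|D\Phi-I\|\le\frac12$ there. In particular $\Phi$ is bi-Lipschitz, it has an analytic inverse $\Theta:B(2R)\to B(4R)$, and $\Phi(B(R))\subset B(2R)$.
\end{lemma}

\begin{proof}
The weighted $\ell^1$ norm is submultiplicative under convolution. So the errors in Lemma~\ref{lem:gap}(i), for $n>N_0$, have weighted $\ell^1$ norm at most $C\|w\|^2/(N_0+1)$ on the complex ball of radius $8R$. They are holomorphic there, and Cauchy's estimate gives the bound on $D\Phi$. The inverse is obtained from the contraction principle.
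\end{proof}

From now on fix an integer $R\ge1$ and $N_0\ge C_1R$, with $C_1$ large. For $N\ge N_0$ put $K_N=(N+\frac12)/\sqrt3$ and
\[
\cM_N=\Theta(\pi_NB(2R))=\{w\in\Theta(B(2R)):\gamma_n^\pm(w)=0\text{ for all }n>N\}.
\]
This is a finite-dimensional real analytic manifold. We call $w\in\Theta(B(2R))$ \emph{admissible} if its curve has no singular point with $|z|\le K_{N_0}^3$. Admissibility is an open condition, and it is a dense one by Lemma~\ref{lem:path}. We call $w\in\cM_N$ \emph{regular} if it is admissible and $\gamma_n^+\gamma_n^-\ne0$ for $N_0<n\le N$. Equivalently, its curve has no singular point with $|z|\le K_N^3$. We write $|\gamma_n|=|\gamma_n^+|+|\gamma_n^-|$.

\section{The method}\label{sec:method}

\subsection{Defining the frequency map}

Let $w\in\cM_N$ be regular. The annulus $\big||k|-K_N\big|<\frac18$ lies in regime (N). On it, use the map $k\mapsto(k^3,e^{2\pi i\kappa(k)})$ to glue the \emph{outer disc} $\{|k|>K_N-\frac18\}\cup\{\infty\}$ to the part of the curve with $|z|<(K_N+\frac18)^3$. The result is a compact Riemann surface $\Sigma$. The function $z$ has degree three on $\Sigma$ and a single pole, so $\Sigma$ is connected.

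The discriminant of $F_w$ has $4N+2$ zeros in $|z|<K_N^3$. This holds for $w=0$, and no zero crosses the boundary along the segment from $0$ to $w$. By the Riemann--Hurwitz formula, $\Sigma$ has genus $g=2N$.

By Lemma~\ref{lem:gap}(iii), the functions $\kappa-k$ and $\varphi$ are holomorphic on the whole outer disc and satisfy \eqref{eq:asym}. So $\tau=e^{2\pi i\kappa}$ is holomorphic and nowhere zero on $\Sigma\setminus\{\infty\}$. The involution $\sigma$ extends to $\Sigma$ by $k\mapsto\bar k$.

Let $dE$ be the unique meromorphic differential which has real periods, is holomorphic away from $\infty$, and satisfies $E=k^2+O(1/k)$ at $\infty$. By uniqueness, $\sigma^*dE=\overline{dE}$. Its periods therefore define a class
\[
\chi(w)=[dE]\in H^1(\Sigma,\R)^\sigma .
\]
Since $\sigma$ reverses the intersection form, the invariant subspace $H^1(\Sigma,\R)^\sigma$ has dimension $g$. It contains $\Lambda=H^1(\Sigma,\Z)^\sigma$ as a lattice of full rank.

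The same gluing makes sense for all complex potentials near $w$, and gives a holomorphic family of surfaces. In such a family the $a$-normalized differentials and their periods are holomorphic. Passing to real periods requires only the inverse of the imaginary part of the period matrix. So, after identifying nearby cohomology groups, $\chi$ is a real analytic map from the regular points of $\cM_N$ to $\R^{2N}$. A regular point is called a \emph{twist point} if the restriction of $\chi$ to the level set of the means $(p_0,q_0)$ is a submersion there. This does not depend on the identification.

\subsection{Construction of the periodic orbits}

\begin{proposition}\label{prop:BA}
Every regular $w\in\cM_N$ is the initial value of a real solution $w(t)$ of \eqref{eq:sys} which is analytic in $(x,t)\in\R^2$ and satisfies $F_{w(t)}=F_w$. This solution has period $T>0$ if and only if $T\chi(w)\in2\pi\Lambda$.
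\end{proposition}

\begin{proof}
\emph{Step 1: the divisor.} On the outer disc put $\psi(x,P)=e^{i\kappa x}\varphi(x,k)/\varphi(0,k)$. On the rest of $\Sigma$ we have $dF\ne0$, so $\adj(\tau-M)$ has rank one. The eigenspace of $M$ is then spanned locally by a nonvanishing holomorphic vector $v(P)$. Continue $\psi$ as the solution with $Y(0)=v/v_1$, and let $\cD$ be the zero divisor of $v_1$, which does not meet the outer disc. The poles of $\psi(x,\cdot)$ are bounded by $\cD$.

By \eqref{eq:lagr}, $W(P)=Y(x,\sigma P)^*JY(x,P)$ does not depend on $x$. Integrate \eqref{eq:lagr} over a period for the points $P'$ and $\sigma P$, and let $P'\to P$. This gives
\begin{equation}\label{eq:Omega}
\Omega:=\frac{dz}{W}=\frac{d\kappa}{\langle\psi(\cdot,P)\overline{\psi(\cdot,\sigma P)}\rangle},
\end{equation}
where $\langle\cdot\rangle$ is the mean over $[0,2\pi]$. By \eqref{eq:asym}, $\Omega$ has no zero in $|k|\ge K_N$, and $\Omega=(1+O(1/k))dk$ at $\infty$. Elsewhere, $\adj(\tau-M)$ is a unit times $v(P)v(\sigma P)^*J$. Taking traces, $v(\sigma P)^*Jv(P)$ is a unit times $F_\tau$. The differential $dz/F_\tau$ has neither zeros nor poles on a smooth curve. So the divisor of $\Omega$ is $\cD+\sigma\cD-2\infty$, and $\deg\cD=g$.

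The fixed set $\Gamma$ of $\sigma$ is $\{|\tau|=1\}\cup\{\infty\}$. It bounds the region $\im\kappa>0$, so $d\kappa\ge0$ along $\Gamma$ with the boundary orientation. By \eqref{eq:Omega}, $\Omega$ is positive along $\Gamma$ except at finitely many points.

\emph{Step 2: existence for all real $x,t$.} Consider the meromorphic functions $f$ on $\Sigma\setminus\{\infty\}$ with poles bounded by $\cD$ for which $fe^{-ikx-ik^2t}$ is holomorphic at $\infty$. They are the sections of a line bundle of degree $g$, which depends holomorphically on $(x,t)$. Suppose that $x,t$ are real and that $fe^{-ikx-ik^2t}$ vanishes at $\infty$. Then $f\,\overline{f\circ\sigma}\,\Omega$ is holomorphic on $\Sigma$. Stokes' theorem gives $\int_\Gamma|f|^2\Omega=0$, so $f=0$.

By the Riemann--Roch theorem, the bundle has vanishing $H^1$ and a unique section
\[
\Psi(x,t,P)=e^{ikx+ik^2t}\big(1+\xi_1(x,t)k^{-1}+\cdots\big).
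\]
It is analytic in $(x,t)\in\R^2$. Uniqueness gives $\Psi(x,0,\cdot)=\psi(x,\cdot)$ and $\Psi(x+2\pi,t,\cdot)=\tau\Psi(x,t,\cdot)$.

\emph{Step 3: the equation.} Put $p(t)=-\frac32D\xi_1$. Comparing expansions at $\infty$, there is a unique $q(t)$ such that $(L(t)-z)\Psi$ and $(\partial_t-iA(t))\Psi$ are both $e^{ikx+ik^2t}O(1/k)$. Both vanish by Step 2. The functions $\Psi(\cdot,t,P)$ span an infinite-dimensional space, so no nonzero ordinary differential operator annihilates all of them. It follows that $L_t=i[A,L]$, that $L(0)$ is the given operator, and that $L(t)$ is $2\pi$-periodic in $x$ with the same spectral curve.

The differentials $\Omega$ and $\Psi\,\overline{\Psi\circ\sigma}\,\Omega$ have no pole other than $\infty$, and so have no residue there. This gives $\xi_1+\bar\xi_1=0$. Hence $p(t)$ is real, and so is $q(t)$, by \eqref{eq:sys}.

\emph{Step 4: the period.} If $T\chi\in2\pi\Lambda$, then $e^{iTE}$ is single valued. By uniqueness $\Psi(x,t+T,\cdot)=e^{iTE}\Psi(x,t,\cdot)$, and so $L(t+T)=L(t)$.

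Conversely, let $L$ have period $T$. The multiplier $\tau$ is simple at generic $P$, so $\Psi(x,t+T,P)=e(P)\Psi(x,t,P)$. The factor $e$ does not depend on $t$, because both functions solve $\partial_t\Psi=iA\Psi$. The functions $e^l=\Psi(0,lT,\cdot)$, $l\in\Z$, all have poles bounded by $\cD$. So $e$ has neither zeros nor poles away from $\infty$. Then $(iT)^{-1}d\log e$ has the defining properties of $dE$, and its periods lie in $2\pi T^{-1}\Z$.
\end{proof}

We call two solutions \emph{distinct} if they are not translates of each other in space and time.

\begin{lemma}\label{lem:count}
Let $\cO$ be a neighborhood in $\cM_N$ of a twist point $w$. There is $c>0$ such that, for all large $T$, the set $\cO$ contains the initial values of at least $cT^{2N}$ distinct solutions of minimal period $T$, all with the same means as $w$.
\end{lemma}

\begin{proof}
Choose a small $2N$-dimensional slice through $w$, inside $\cO$ and with fixed means, which $\chi$ maps diffeomorphically onto a ball $O$. The dilated ball $(T/2\pi)O$ contains at least $cT^{2N}$ primitive vectors of $\Lambda$. By Proposition~\ref{prop:BA}, each of them gives a solution of minimal period $T$.

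Near $w$, a homology basis is represented by lifts of fixed loops in the $z$-plane which avoid the branch points. So points of the slice with the same $F$ have the same $\chi$. Translations in $x$ and $t$ preserve $F$, and therefore the solutions are distinct.
\end{proof}

\subsection{Nondegeneracy near the origin}

Lemma~\ref{lem:chart} also applies with $N_0=0$ on a small ball. This gives a second chart near $0$, whose coordinates are $p_0$, $q_0$ and all the $\gamma_n^\pm$, $n\ge1$. Let $\cU_0\subset B(R)$ be a small ball about $0$ in this chart. By compactness we may choose it so that, for $w\in\cU_0$, singular points with $|z|\le K_{N_0}^3$ occur only over the discs $U_n$ and their conjugates. The set $\cU_0$ does not depend on $N$.

\begin{lemma}\label{lem:origin}
For each $N\ge N_0$, the admissible points of $\cU_0\cap\cM_N$ form a connected set which contains a twist point.
\end{lemma}

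\begin{proof}
In the second chart $\cU_0\cap\cM_N$ is convex. Its non-admissible points form the subspaces $\gamma_n^\pm=0$, $n\le N_0$, which have real codimension two. This proves connectedness.

For $(\varrho,\vartheta)\in[1,2]^N\times[-1,1]^N$ and large $\ell$, consider the regular point with
\[
p_0=q_0=0,\qquad \gamma_n^+=\gamma_n^-=e^{-\ell(\varrho_n+i\vartheta_n)/2}\qquad(1\le n\le N).
\]
It tends to $0$ as $\ell\to\infty$. All limits below are uniform in $(\varrho,\vartheta)$. Away from the nodes, $\Sigma$ converges to the $k$-sphere, by the implicit function theorem.

We first show that $dE\to d(k^2)$ locally uniformly away from the nodes. The function $h=\im E$ is single valued and harmonic on $\Sigma\setminus\{\infty\}$. Let $h_*$ be the maximum of $|h|$ on the circle $|k|=K_N$. The maximum principle gives $|h|\le h_*$ on the part $|z|\le K_N^3$, and $|h-\im k^2|\le h_*+K_N^2$ on the rest. Suppose that $h_*\to\infty$ along a sequence. Then $h/h_*$ subconverges to a bounded harmonic function on the sphere minus finitely many points. Such a function is constant. But the limit vanishes at $\infty$ and has maximum modulus one on the circle, a contradiction. So $h_*$ is bounded, and the same argument shows that $h-\im k^2\to0$.

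By Lemma~\ref{lem:gap}(ii) and the Morse lemma with parameters, near the $n$-th node the curve has the form
\[
\alpha\beta=\varsigma_n,\qquad \log\varsigma_n=-\ell(\varrho_n+i\vartheta_n)-\log(\omega n^2).
\]
The coordinates $\alpha,\beta$ depend continuously on $w$, and are defined on a neighborhood of a fixed bidisc $|\alpha|,|\beta|\le r_0$. For $w=0$, let $\alpha$ be the coordinate near $k_n$ and $\beta$ the coordinate near $k_n-n$. On this neck, a Laurent expansion gives
\[
dE=i\nu_n\frac{d\alpha}{\alpha}+d\phi_1(\alpha)+d\phi_2(\beta),\qquad \phi_1(0)=\phi_2(0)=0,
\]
with $\phi_1,\phi_2$ holomorphic. The period on the cycle $\mathfrak a_n=\{|\alpha|=r_0\}$ is $-2\pi\nu_n$, so $\nu_n$ is real. Cauchy's formula on the two boundary circles shows that
\[
\nu_n\to0,\qquad \phi_1\to k^2-k_n^2,\qquad \phi_2\to k^2-(k_n-n)^2 .
\]

Let the cycle $\mathfrak b_n$ run from $\beta=r_0$ to $\alpha=r_0$ along a fixed path outside the necks. Let it return through the neck along the spiral on which $\log\alpha$ changes by $\log\varsigma_n-2\log r_0$. This cycle depends continuously on $(\varrho,\vartheta)$. Adding the two contributions,
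\[
\oint_{\mathfrak b_n}dE=k_n^2-(k_n-n)^2+i\nu_n\log\varsigma_n+o(1)
=i(\mu_n-\ell\nu_n\varrho_n)+\ell\nu_n\vartheta_n+o(1).
\]
The left side is real. Consequently
\[
\Big(-\frac{\ell}{2\pi}\oint_{\mathfrak a_n}dE,\ \oint_{\mathfrak b_n}dE\Big)_{n\le N}
\longrightarrow\Big(\frac{\mu_n}{\varrho_n},\ \frac{\mu_n\vartheta_n}{\varrho_n}\Big)_{n\le N}.
\]
The limit is a diffeomorphism of the parameter cube onto its image. By the Brouwer degree, for large $\ell$ the image of the map on the left contains an open subset of $\R^{2N}$. By Sard's theorem this map has rank $2N$ at some interior point. It is $\chi$ followed by a linear map, and the means are fixed, so that point is a twist point.
\end{proof}

\subsection{Nondegeneracy at arbitrary amplitude}

\begin{proposition}\label{prop:twist}
There are an integer $N_1\ge N_0$ and a countable set $\cN_{s,R}\subset\R$ with the following property. Let $w^*\in B(R)$ and $\eta>0$. For every sufficiently large $N$ there is a twist point $w\in\cM_N$ such that
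\begin{equation}\label{eq:close}
\|w-w^*\|<\eta,\qquad |\gamma_n(w)|<|\gamma_n(w^*)|+e^{-n^3}\quad(n>N_1).
\end{equation}
If $p_0^*\notin\cN_{s,R}$, one can also arrange that $p_0=p_0^*$.
\end{proposition}

\begin{proof}
\emph{Step 1: an admissible approximation.} Along a real analytic curve in $\Theta(B(2R))$, parametrized by an interval, the non-admissible parameters form either the whole interval or a discrete set. To see this, complexify the parameter. No singular point lies over $|z|=K_{N_0}^3$, so the singular points with $|z|<K_{N_0}^3$ form an analytic set which is proper over the parameter. Its projection is analytic by Remmert's theorem.

Fix a trigonometric polynomial $\hat w^1\in B(R/2)$, of degree at most $N_1$, with $\Theta(\hat w^1)$ admissible. If we replace the mean of its first component by $c\in(-R,R)$, admissibility is preserved except for countably many $c$. Put those values in $\cN_{s,R}$. If $p_0^*$ is not one of them, make the replacement with $c=p_0^*$. Now set
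\[
\hat w=(1-\theta)\Phi(w^*)+\theta\hat w^1 .
\]
For all small $\theta>0$, the point $\Theta(\hat w)$ is admissible and satisfies \eqref{eq:close}. So does $w^N=\Theta(\pi_N\hat w)$ for large $N$.

\emph{Step 2: a path to the origin.} Let $\cO_N$ be the component of the admissible part of $\cM_N$ which contains the connected set of Lemma~\ref{lem:origin}. Apply Lemma~\ref{lem:path} to the path $\theta'\mapsto\Theta(\theta'\hat w)$, $0\le\theta'\le1$. Since admissibility is open, we obtain a path of admissible points from $\Theta(\hat w)$ to a point of $\cU_0$. On this compact path, $\Theta\pi_N\Phi$ converges uniformly to the identity. For large $N$ it therefore produces a path of admissible points in $\cM_N$ from $w^N$ to $\cU_0$. Hence $w^N\in\cO_N$.

\emph{Step 3: analytic continuation.} In the chart $\Phi$, the regular points of $\cO_N$ are obtained by removing the subspaces $\gamma_n^\pm=0$, $N_0<n\le N$. These have real codimension two, so the regular points form a connected dense subset of $\cO_N$. The points which are not twist points are locally the zeros of a real analytic function, namely a sum of squares of minors. By Lemma~\ref{lem:origin} and connectedness, this function does not vanish on any open set. So twist points are dense in $\cO_N$. Any twist point close enough to $w^N$ satisfies \eqref{eq:close}, because only finitely many $\gamma_n$ are nonzero on $\cM_N$.

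Finally, regular points are dense in every slice $\cO_N\cap\{p_0=c\}$. Cover the regular points by countably many coordinate boxes. In each box, a nonzero analytic function vanishes on an open part of the slice $p_0=c$ for only countably many $c$. Add these values, for all $N$, to $\cN_{s,R}$. For every other $c$, twist points are dense in the slice.
\end{proof}

\subsection{Control on a time interval}

Closeness of the initial data gives no control at later times. The second condition in \eqref{eq:close} supplies what is missing.

\begin{lemma}\label{lem:stab}
Let $w(t)$ be a smooth solution of \eqref{eq:sys} on $[-t_1,t_1]$ with $\|w(t)\|<R-1$. Let $0<t_0<t_1$ and $0<\eta'<1$. There is $\eta>0$ such that every smooth global solution $\tilde w$ whose initial value satisfies \eqref{eq:close}, with $w^*=w(0)$, obeys
\[
\sup_{|t|\le t_0}\|\tilde w(t)-w(t)\|<\eta' .
\]
\end{lemma}

\begin{proof}
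Constants may now depend on $R$ and $t_1$.

\emph{Step 1: evolution of the gaps.} Consider any smooth solution while it stays in $B(R)$, and fix $n>N_0$. We use the notation of Lemma~\ref{lem:gap} and put $\beta^\pm=b^\pm(o')$. By \eqref{eq:crit}, $|o-o'|\le C\eps|b(o)|$. Hence $|\gamma_n|$ is comparable to $n|\beta|$, uniformly in $n$.

At fixed $(k,\kappa)$ we have $H_t=i[A_\kappa,H]$, where $A_\kappa=(D+\kappa)^2+\frac43p$. Differentiate $Z=\cW H\cV$. The terms containing $\cW_t$ and $\cV_t$ vanish, because $H\cV=\Pi Z$, $\cW H=Z\Pi$, and $\cW\Pi$ and $\Pi\cV$ are constant. Thus
\[
Z_t=i(\cW A_\kappa\Pi)Z-iZ(\Pi A_\kappa\cV)=i\big[\mathrm{diag}(\kappa^2,(\kappa-n)^2),Z\big]+O(|Z|).
\]
The commutator has zero diagonal, so $o'$ moves with speed $O(|\beta|)$. At $o'$ we have $\kappa=k_n+O(1/n)$, and so $\kappa^2-(\kappa-n)^2=i\mu_n+O(1)$. It follows that
\begin{equation}\label{eq:evol}
\frac{d}{dt}\beta^\pm=\mp\mu_n\beta^\pm+O(|\beta|),
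\end{equation}
with a constant independent of $n$.

\emph{Step 2: compactness.} Apply \eqref{eq:evol} to $w$. For large $n$ the cone $|\beta^-|\ge|\beta^+|$ is forward invariant, and in it $|\beta^-|$ grows at a rate of at least $\mu_n-C$. The opposite cone behaves in the same way in backward time. Since $\beta$ is bounded at $t=\pm t_1$, we get $|\gamma_n(w(0))|\le Cne^{-\mu_nt_1}$.

Now apply \eqref{eq:evol} to $\tilde w$. As long as $|t|\le t_0$ and $\tilde w$ has stayed in $B(R)$, we have
\[
|\gamma_n(\tilde w(t))|\le Ce^{\mu_nt_0}\big(ne^{-\mu_nt_1}+e^{-n^3}\big)\qquad(n>N_1).
\]
This decays faster than any power of $n$. By Lemma~\ref{lem:chart}, $\tilde w(t)$ lies in a compact set $\mathcal K\subset X$ which does not depend on $\tilde w$ or $\eta$.

\emph{Step 3: the difference.} We use the cone argument familiar from the theory of inertial manifolds. Write $\tilde w-w=(\check p,\check q)$. Let $\mathsf v\in\ell^2$ have the entries $\check p_0$, $\check q_0$ and $\frac{i}{\sqrt3}\check p_n\pm\check q_n/n$ for $n\ne0$. By \eqref{eq:sys}, while $\tilde w\in B(R)$,
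\[
\mathsf v_t=\mathsf S\mathsf v+\mathsf e,\qquad \|\mathsf e\|_2\le C_2\|\mathsf v\|_2,
\]
where $\mathsf S$ is diagonal with entries $0$ and $\mp\mu_{|n|}$. Take $l$ with $\mu_{l+1}-\mu_l\ge2C_2$, and put $\mu=(\mu_l+\mu_{l+1})/2$. Split $\mathsf v=\mathsf v_>+\mathsf v_<$ according to whether the entry of $\mathsf S$ is above or below $\mu$. Then $\phi=\|\mathsf v_>\|_2^2-\|\mathsf v_<\|_2^2$ satisfies
\[
\tfrac12\phi_t\ge(\mu+C_2)\|\mathsf v_>\|_2^2-(\mu-C_2)\|\mathsf v_<\|_2^2-C_2\|\mathsf v\|_2^2=\mu\phi .
\]
For $t\ge0$ this gives
\[
\|\mathsf v(t)\|_2^2=2\|\mathsf v_>(t)\|_2^2-\phi(t)\le Cl^{-2s}+e^{2\mu t}\|\mathsf v(0)\|_2^2 .
\]
Negative times are treated in the same way, with $-\mathsf S$. Choosing first $l$ large and then $\eta$ small makes $\|\mathsf v(t)\|_2$ as small as we wish.

On the compact set $\mathcal K\cup w([-t_0,t_0])$, smallness of a difference in this weaker norm implies its smallness in $X$. So, for small $\eta$, we have $\|\tilde w(t)-w(t)\|<\eta'/2$ as long as $|t|\le t_0$ and $\tilde w$ has stayed in $B(R)$. As $\|w(t)\|<R-1$, the solution $\tilde w$ cannot reach the boundary of $B(R)$ for $|t|\le t_0$.
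\end{proof}

\section{Results}\label{sec:results}

We return to the variables of \eqref{eq:B}. The change of variables in Section~\ref{sec:setup} multiplies all periods by the same constant. Throughout, $\lambda>0$ is arbitrary, and a \emph{periodic orbit} is a real solution which is analytic on $\R\times\T$ and periodic in $t$.

\begin{theorem}\label{thm:dense}
Let $a,b\in\R$, and let $\cU$ be a nonempty open subset of
\[
\Big\{(u_0,u_1)\in H^a(\T)\times H^b(\T):\ \int_\T u_1\,dy=0\Big\}.
\]
For every $d>0$ there is $T_0$ such that, for each $T\ge T_0$, equation \eqref{eq:B} has at least $T^d$ distinct periodic orbits of minimal period $T$ with $(u,u_t)|_{t=0}\in\cU$.
\end{theorem}

\begin{proof}
Choose a smooth pair in $\cU$, and let $w^*$ be the corresponding potential, with $q_0^*=0$. Take an integer $s\ge\max(4,a,b+2)$, so that the passage from $w\in X$ to $(u,u_t)$ is continuous, and an integer $R>\|w^*\|$. For small $\eta$, the $\eta$-neighborhood of $w^*$ is mapped into $\cU$. By Proposition~\ref{prop:twist} it contains a twist point of some $\cM_N$ with $2N>d$. Now apply Lemma~\ref{lem:count}. Since the mean of $q$ is fixed there, distinct solutions $w$ give distinct solutions $u$.
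\end{proof}

\begin{theorem}\label{thm:poincare}
Let $I\subset\R$ be an open interval, and let $u\in C^\infty(I\times\T)$ be a real solution of \eqref{eq:B} with $\int_\T u_t\,dy=0$. Let $I'\subset I$ be a compact interval, $j\ge0$ an integer, and $\epsilon,d>0$. There is $T_0$ such that, for each $T\ge T_0$, at least $T^d$ distinct periodic orbits $\tilde u$ of minimal period $T$ satisfy
\[
\|\tilde u-u\|_{C^j(I'\times\T)}<\epsilon .
\]
\end{theorem}

\begin{proof}
After a translation in time, $I'$ corresponds to $[-t_0,t_0]$, and $u$ corresponds to a smooth solution $w(t)$ of \eqref{eq:sys} on a larger interval $[-t_1,t_1]$. Take $s=2j+4$ and an integer $R>1+\max\|w(t)\|$. By \eqref{eq:sys}, each time derivative costs at most two space derivatives. So there is $\eta'\in(0,1)$ such that $\sup_{|t|\le t_0}\|\tilde w(t)-w(t)\|<\eta'$ implies the required $C^j$ bound for every smooth solution $\tilde w$.

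Let $\eta$ be given by Lemma~\ref{lem:stab}. Proposition~\ref{prop:twist}, with $w^*=w(0)$, gives a twist point which satisfies \eqref{eq:close} and lies in some $\cM_N$ with $2N>d$. The conditions \eqref{eq:close} hold on a neighborhood of this point in $\cM_N$. Lemma~\ref{lem:count} provides the periodic orbits with initial values in that neighborhood, and Lemma~\ref{lem:stab} applies to each of them.
\end{proof}

The mean of $u$ is conserved, so one may ask to prescribe it exactly.

\begin{theorem}\label{thm:mean}
There is a countable set $\cN\subset\R$ with the following property. Suppose that $(1+2\bar u)/\lambda\notin\cN$. If $\cU$ contains a pair with $\int u_0\,dy=\bar u$, the orbits in Theorem~\ref{thm:dense} can be chosen with mean $\bar u$. If $u$ has mean $\bar u$, so can the orbits in Theorem~\ref{thm:poincare}.
\end{theorem}

\begin{proof}
The mean $\bar u$ corresponds to $p_0=-(1+2\bar u)/(32\pi^2\lambda)$. Let $\cN=-32\pi^2\bigcup_{s,R}\cN_{s,R}$, where the union is over the integers $s\ge4$ and $R\ge1$. Repeat the two proofs above, starting in the first from a smooth pair with mean $\bar u$, and use the last assertion of Proposition~\ref{prop:twist}. Lemma~\ref{lem:count} does not change the mean.
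\end{proof}

\begin{remark}
Theorems~\ref{thm:dense} and~\ref{thm:poincare} have no exceptional parameters, because there the mean is approximated along with the rest of the solution. We do not know whether $\cN$ can be taken empty. The solution being approximated may be any of those in \cite{CGL}, but we do not claim that the approximating orbits have the even/even symmetry used there. The proof gives no effective bound on $T_0$.
\end{remark}

\end{document}
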